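\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{{\bf Almost Euclidean subspaces of $\ell_1^N$\\ via codes on squares}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Guruswami, Lee and
Razborov: in deterministic polynomial time one can construct a subspace
$X\subseteq\R^N$ of dimension at least $(1-\eta)N$ on which
$$
(\eta^{-1}\log\log N)^{-O(\log\log N)}\sqrt N\,\|x\|_2
\le \|x\|_1\le \sqrt N\,\|x\|_2 .
$$
The original proof depends on Ramanujan graphs, Kerdock codes and the
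sum-product theorem. The present one needs only Parseval's identity and
the bound on the number of roots of a univariate polynomial.

\smallskip
We index the coordinates by the squares of a Cayley graph. The local
constraints then have to protect only product sets of coordinates, and
for such sets a counting argument gets past the square-root barrier.
\end{abstract}

\section{Introduction}

By theorems of Figiel, Lindenstrauss and Milman \cite{FLM} and of Kashin
\cite{Kashin}, $\R^N$ has subspaces of proportional dimension on which
$\|x\|_1$ and $\sqrt N\|x\|_2$ agree up to a constant factor. In Kashin's
theorem the dimension can be $(1-\eta)N$ for any fixed $\eta>0$. Both
proofs choose the subspace at random. Finding one explicitly is a
long-standing problem, with ties to compressed sensing and to error
correction over the reals; see \cite{Bha} for recent references.

\subsection{Previous results and our contribution}

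The {\em distortion} of a subspace $X\subseteq\R^N$ is
$$
\Delta(X)=\max_{0\ne x\in X}\frac{\sqrt N\,\|x\|_2}{\|x\|_1}.
$$
Indyk \cite{Indyk} constructed explicit subspaces with distortion
$1+o(1)$ and dimension $N/2^{O((\log\log N)^2)}$. Constant distortion and
proportional dimension can be reached together with $N^\gamma$ random
bits, for any fixed $\gamma>0$. This was shown by Guruswami, Lee and
Wigderson \cite{GLW}, and by a simple tensor product argument by Indyk
and Szarek \cite{IS}. We consider only constructions without randomness.
For these, the best bound we know in dimension $(1-\eta)N$ is the main
theorem of Guruswami, Lee and Razborov \cite[Theorem~1.1]{GLR}.

\begin{theorem}\label{thm:main}
Given $N\ge16$ and $\eta=\eta(N)\in(0,1]$, one can construct in
deterministic polynomial time a matrix with entries in $\{0,\pm1\}$ whose
kernel $X\subseteq\R^N$ satisfies
$$
\dim(X)\ge(1-\eta)N
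\qquad\text{and}\qquad
\Delta(X)\le(\eta^{-1}\log\log N)^{O(\log\log N)} .
$$
\end{theorem}

The proof in \cite{GLR} nests three constructions. A subspace made from
Kerdock codes is placed on an unbalanced expander, whose expansion comes
from the sum-product theorem in prime fields \cite{BKT,BKSSW}. The result
is placed in turn on Ramanujan graphs \cite{LPS}. The purpose of the
middle layer is to get a subspace of $\R^d$ in which no vector
concentrates on $d^{1/2+\beta}$ coordinates, for some $\beta>0$.
Restricted isometries that pass the same square-root barrier have since
been found, but they too rest on substantial tools: additive
combinatorics in \cite{BDFKK}, and an incidence theorem of Zahl in the
recent work of K\"ummerle and Mixon \cite{KM}.

Our contribution is a proof of Theorem~\ref{thm:main} that has no middle
layer and builds its graph and its local subspace from scratch. It uses
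no outside result beyond basic facts about finite fields and their
characters.

\subsection{Proof techniques}

\subsubsection{The square-root barrier}

Suppose that the coordinates are the edges of an $n$-regular expander,
and that the $n$ values seen at each vertex must lie in a local subspace
$L\subseteq\R^n$. If a vector is concentrated on the edges inside a small
vertex set $W$, one would like the local constraints to force it onto a
smaller set, and finally onto the empty set. Eigenvalue bounds show at
best that a typical vertex of $W$ has at most about $\sqrt n$ neighbors
in $W$. The usual elementary choices of $L$ rule out concentration only
on somewhat fewer than $\sqrt n$ coordinates. So the argument narrowly
fails.

\subsubsection{The main construction}

We replace edges by the squares $v,\,v+g_a,\,v+g_b,\,v+g_a+g_b$ of a
Cayley graph on $\F_2^k$ with generators $g_1,\dots,g_n$. A vertex now
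sees an $n\times n$ matrix. The squares inside $W$ lie in a {\em
submatrix} $A\times A$, where $A$ indexes the neighbors of the vertex in
$W$. As before, $|A|$ is typically at most about $\sqrt n$.

Submatrices are cheaper to protect than arbitrary sets. To isolate the
elements of a set $A\subseteq[n]$ of size about $s$, one can use $s$ hash
functions with $s$ buckets each. At one equation per bucket this costs
$s^2$ equations in $n$ unknowns, which limits $s$ to $\sqrt n$. To
isolate the elements of $A\times A$, we apply the {\em same} hash
function to rows and to columns. This costs $s^3$ equations in $n^2$
unknowns, so $s$ can be of order $n^{2/3}$. The margin between $n^{1/2}$
and $n^{2/3}$ is wide enough that a very simple expander suffices.

\subsubsection{Connections to earlier constructions}

The framework is that of \cite{GLR}. From there we take the real analog
of Tanner and expander codes \cite{Tanner,SS}, the analysis by spreading,
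and the intersection of subspaces over $O(\log\log N)$ scales.
Lemma~\ref{lem:round} is our version of \cite[Theorem~4.2]{GLR}. The
generators $g_a$ form the small-bias set of Alon, Goldreich, H{\aa}stad
and Peralta \cite{AGHP}. Codes on the squares of a Cayley complex come
from work on locally testable and quantum codes \cite{DELLM,PK,LZ}, and
Hsieh, Lubotzky, Mohanty, Reiner and Zhang \cite{HLMRZ} used cubical
complexes to overcome a spectral barrier for vertex expansion. Reusing
one seed on several blocks is familiar from randomness extraction
\cite{CG,NZ}. What is new here, as far as we know, is the reduction to
product sets and the subspace of Theorem~\ref{thm:local} that handles
them.

\subsection{Organization}

Section~\ref{sec:prelim} describes the graph and relates spreading to
distortion. Section~\ref{sec:local} constructs the local subspace, and
Section~\ref{sec:boost} combines the two to prove Theorem~\ref{thm:main}.
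Section~\ref{sec:disc} points out where the bound loses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are binary, and $[n]=\{1,\dots,n\}$. For a vector $x$ and a
set $S$ of coordinates, $x_S$ is obtained from $x$ by setting the
coordinates outside $S$ to zero. The complement of $S$ is $\bar S$.

For a finite field $\F$ of characteristic $2$, let $\Tr:\F\to\F_2$ be the
trace and put $\chi(\alpha)=(-1)^{\Tr(\alpha)}$, so that
$\sum_{\alpha\in\F}\chi(\alpha)=0$. The Fourier transform of
$f:\F^m\to\R$ is the real function
$$
\hat f(\omega)=|\F|^{-m/2}\sum_{p\in\F^m}\chi(\omega\cdot p)f(p).
$$
Parseval's identity states that $\|\hat f\|_2=\|f\|_2$.

\subsection{Cayley expanders}

Let $V=\F_2^k$ with $k\ge1$, and let $n\ge4$ be a power of $4$. Identify
$[n]$ with $\F\times\F$, where $\F$ is the field of order $\sqrt n$. For
$a=(\alpha,\beta)\in[n]$ put
$$
g_a=\bigl(\Tr(\alpha),\Tr(\alpha\beta),\dots,\Tr(\alpha\beta^{k-1})\bigr)\in V .
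$$
These vectors need not be distinct or nonzero. For $W\subseteq V$ and
$u\in V$, write
$$
A_W(u)=\{a\in[n]: u+g_a\in W\}.
$$

\begin{lemma}\label{lem:graph}
If $|W|\le|V|/n$, then $\sum_{u\in V}|A_W(u)|^2\le k^2n\,|W|$.
\end{lemma}

\begin{proof}
The function $u\mapsto|A_W(u)|=\sum_a{\bf 1}_W(u+g_a)$ on $\F_2^k$ has
Fourier transform $\lambda_\omega\widehat{{\bf 1}_W}(\omega)$, where
$$
\lambda_\omega=\sum_a(-1)^{\omega\cdot g_a}
=\sum_{\alpha,\beta\in\F}\chi\bigl(\alpha P_\omega(\beta)\bigr)
=\sqrt n\cdot|\{\beta\in\F:P_\omega(\beta)=0\}|
$$
and $P_\omega(\beta)=\sum_{i=0}^{k-1}\omega_i\beta^i$. Thus $\lambda_0=n$,
and $0\le\lambda_\omega\le(k-1)\sqrt n$ for $\omega\ne0$. By Parseval,
\[
\sum_{u}|A_W(u)|^2\le n^2\frac{|W|^2}{|V|}+(k-1)^2n|W|\le k^2n|W|.\qedhere
\]
\end{proof}

\subsection{Distortion and spreading}

We measure how well a vector is spread by what remains after its largest
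coordinates are deleted.

\begin{defn}
For real $t>0$, let $\sigma_t(x)=\min_{|S|\le t}\|x_{\bar S}\|_2$.
\end{defn}

For $t<1$ we have $\sigma_t(x)=\|x\|_2$. For large $t$, the following
standard estimate brings in the $\ell_1$ norm.

\begin{lemma}\label{lem:tail}
For all $x$ and all $t>0$, we have $\sigma_t(x)\le\|x\|_1/\sqrt t$.
\end{lemma}

\begin{proof}
The set $S=\{i:|x_i|>\|x\|_1/t\}$ has at most $t$ elements, and
$\|x_{\bar S}\|_2^2\le\|x_{\bar S}\|_\infty\|x\|_1\le\|x\|_1^2/t$.
\end{proof}

\section{An explicit subspace spread against product sets}\label{sec:local}

We now construct a space of $n\times n$ matrices, none of which is
concentrated on a principal submatrix with side of order $n^{2/3}$.

\begin{theorem}\label{thm:local}
Let $q\ge2$ be a power of $2$, let $n=q^3$, and let $0<\delta\le1$ be
such that $\delta q^2$ is an integer. There is an explicit subspace
$L\subseteq\R^{[n]\times[n]}$, defined by $\delta n^2$ equations with
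coefficients $\pm1$, such that
$$
\|f\|_2^2\le\frac9\delta\,\|f_{\overline{A\times A}}\|_2^2
$$
for all $f\in L$ and all $A\subseteq[n]$ with $|A|\le\delta q^2/4$.
\end{theorem}

\begin{proof}
Let $\F$ now be the field of order $q$, and identify $[n]$ with $\F^3$.
Fix a set $Y\subseteq\F^3$ of $\delta q^2$ vectors of the form
$y=(1,y_1,y_2)$. For $y\in Y$ let
$$
\Omega_y=\{(\xi,\zeta)\in\F^3\times\F^3:\ \xi\cdot y=y_1^2,\ \
\zeta\cdot y=y_2^2\},
$$
a set of size $q^4$. Define $L$ by the $\delta q^6$ equations
$\hat f(\omega)=0$, where $y\in Y$ and $\omega\in\Omega_y$. We will bound
the quadratic form
$$
E(h)=\sum_{y\in Y}\ \sum_{\omega\in\Omega_y}\hat h(\omega)^2
$$
from above for all $h$, and from below for $h$ supported on $A\times A$.

\smallskip\noindent{\em Upper bound.}
A given pair $(\xi,\zeta)$ lies in $\Omega_y$ only if
$$
y_1^2=\xi_0+\xi_1y_1+\xi_2y_2,\qquad y_2^2=\zeta_0+\zeta_1y_1+\zeta_2y_2 .
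$$
This system has at most four solutions $(y_1,y_2)$. Indeed, if $\xi_2=0$,
there are at most two choices of $y_1$, and for each at most two of
$y_2$. If $\xi_2\ne0$, the first equation expresses $y_2$ as a polynomial
of degree two in $y_1$, and the second becomes an equation of degree four
in $y_1$. So by Parseval,
\begin{equation}\label{eq:upper}
E(h)\le4\|h\|_2^2\qquad\text{for all }h .
\end{equation}

\smallskip\noindent{\em Lower bound.}
Let $H_y=\F y\times\F y$ and fix $\omega_y\in\Omega_y$. Then
$\Omega_y=\omega_y+H_y^\perp$, so
$\sum_{\omega\in\Omega_y}\chi(\omega\cdot p)$ equals
$q^4\chi(\omega_y\cdot p)$ for $p\in H_y$ and vanishes otherwise.
Expanding the squares gives
\begin{equation}\label{eq:cosets}
\sum_{\omega\in\Omega_y}\hat h(\omega)^2
=\frac1{q^2}\sum_{C}\Bigl(\sum_{p\in C}\chi(\omega_y\cdot p)h(p)\Bigr)^2,
\end{equation}
where $C$ runs over the cosets of $H_y$ in $\F^6$.

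Let $h$ be supported on $A\times A$. Say that $y$ {\em isolates} a point
$p=(a,b)\in A\times A$ if the coset $p+H_y$ contains no other point of
$A\times A$. That coset then contributes $h(p)^2/q^2$ to
\eqref{eq:cosets}. If $y$ does not isolate $p$, then $y$ is a scalar
multiple of $a'-a$ or of $a'-b$ for some $a'\in A$. No two vectors of $Y$
are proportional, so this happens for at most $2|A|\le|Y|/2$ of them.
Hence every $p\in A\times A$ is isolated by at least $\delta q^2/2$
vectors $y$. Summing \eqref{eq:cosets} over $y\in Y$, we get
\begin{equation}\label{eq:lower}
E(h)\ge\frac\delta2\|h\|_2^2\qquad\text{for $h$ supported on }A\times A .
\end{equation}

\smallskip
Finally, let $f\in L$. The Fourier transforms of $f_{A\times A}$ and
$f_{\overline{A\times A}}$ are opposite on every $\Omega_y$, so
$E(f_{A\times A})=E(f_{\overline{A\times A}})$. By \eqref{eq:upper} and
\eqref{eq:lower},
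$\|f_{A\times A}\|_2^2\le\frac8\delta\|f_{\overline{A\times A}}\|_2^2$.
Adding $\|f_{\overline{A\times A}}\|_2^2$ to both sides proves the theorem.
\end{proof}

\section{Boosting spreading properties via squares}\label{sec:boost}

\subsection{The Tanner construction on squares}

Let $q$ be a power of $4$, and let $n$, $\delta$ and $L$ be as in
Theorem~\ref{thm:local}. Let $g_1,\dots,g_n\in V=\F_2^k$ be as in
Lemma~\ref{lem:graph}. The two identifications of $[n]$ made in those
constructions need not be related in any way.

\begin{defn}\label{def:tanner}
A {\em square} is a triple $(v,a,b)\in V\times[n]\times[n]$. For
$c\in\{0,1\}^2$, its {\em corner of type $c$} is $v+c_1g_a+c_2g_b$. Given
a real vector $x$ indexed by the squares, its {\em view} of type $c$ at
$u\in V$ is the $n\times n$ matrix
$$
x^{u,c}(a,b)=x(u+c_1g_a+c_2g_b,\,a,\,b).
$$
We let $X(V,L)$ be the space of all $x$ whose $4|V|$ views lie in $L$.
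\end{defn}

The view $x^{u,c}$ lists the values of $x$ on the squares whose corner of
type $c$ is $u$. So for each $c$, the views of type $c$ partition the
coordinates.

\subsection{The spread-boosting theorem}

For $W\subseteq V$, let $B(W)$ be the set of squares with all four
corners in $W$, and let
$$
W'=\{u\in V:|A_W(u)|>\delta q^2/4\}.
$$
We first show that concentration on $B(W)$ forces concentration on $B(W')$.

\begin{lemma}\label{lem:round}
For all $x\in X(V,L)$ and $W\subseteq V$,
$$
\|x_{\overline{B(W')}}\|_2^2\le\frac{36}\delta\,\|x_{\overline{B(W)}}\|_2^2 .
$$
\end{lemma}

\begin{proof}
Put $w=x_{\overline{B(W)}}$. If $u$ is a corner of $(v,a,b)$, then so are
$u+g_a$ and $u+g_b$. Such a square can therefore lie in $B(W)$ only if
$a,b\in A_W(u)$. It follows that $x^{u,c}$ and $w^{u,c}$ agree outside
$A_W(u)\times A_W(u)$. For $u\notin W'$, Theorem~\ref{thm:local} now gives
$\|x^{u,c}\|_2^2\le\frac9\delta\|w^{u,c}\|_2^2$. Every square outside
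$B(W')$ appears in a view at some $u\notin W'$, so
\[
\|x_{\overline{B(W')}}\|_2^2
\le\sum_{c}\sum_{u\notin W'}\|x^{u,c}\|_2^2
\le\frac9\delta\sum_{c}\sum_{u\in V}\|w^{u,c}\|_2^2
=\frac{36}\delta\|w\|_2^2 .\qedhere
\]
\end{proof}

When $W$ is small, expansion makes $W'$ much smaller still. A fixed
number of such steps squares the density of the exceptional set.

\begin{theorem}\label{thm:boost}
Let $N=2^\ell$ with $\ell\ge1$, and let $\delta\le1$ and $z$ be integer
powers of $2$ with $16\ell^2/\delta^2\le z\le N^{1/20}$. There is an
explicit subspace $X_z\subseteq\R^N$, defined by $4\delta N$ equations
with coefficients in $\{0,\pm1\}$, such that every $x\in X_z$ satisfies
$$
\sigma_{N/z^{40}}(x)\le(36/\delta)^{17}\,\sigma_{N/z^{20}}(x).
$$
\end{theorem}

\begin{proof}
Take $q=z^2$, $n=z^6$ and $|V|=2^k=N/z^{12}$. Then $\delta q^2$ is an
integer, $1\le k\le\ell$, and there are exactly $N$ squares. Let
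$X_z=X(V,L)$, which is defined by $4|V|\cdot\delta n^2=4\delta N$
equations. Whenever $|W|\le|V|/z^6$, Lemma~\ref{lem:graph} gives
\begin{equation}\label{eq:shrink}
|W'|\le\frac{k^2z^6\,|W|}{(\delta z^4/4)^2}
=\frac{16k^2}{\delta^2z^2}\,|W|\le\frac{|W|}z .
\end{equation}

Let $S$ be any set of at most $N/z^{20}$ squares, and let $W_0$ be the
set of their corners. Then $S\subseteq B(W_0)$ and
$|W_0|\le4|V|/z^8\le|V|/z^6$. Put $W_{j+1}=W_j'$. By \eqref{eq:shrink}
and induction, $|W_j|\le|V|/z^{6+j}$. In particular
$|B(W_{34})|\le n^2|W_{34}|\le N/z^{40}$. Applying Lemma~\ref{lem:round}
to $W_0,\dots,W_{33}$ and taking square roots, we obtain
$$
\sigma_{N/z^{40}}(x)\le\|x_{\overline{B(W_{34})}}\|_2
\le(36/\delta)^{17}\|x_{\overline{B(W_0)}}\|_2
\le(36/\delta)^{17}\|x_{\bar S}\|_2 .
$$
It remains to minimize over $S$.
\end{proof}

\subsection{Putting the scales together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
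Suppose first that $N=2^\ell$. In this case we will use at most
$\eta N/2$ equations. Let $R=\lceil\log\ell\rceil$, and let $\delta$ be
the power of $2$ with $\eta/(16R)<\delta\le\eta/(8R)$. Put
$$
z_0=(2^{R+2}/\delta)^2\ge16\ell^2/\delta^2,\qquad
z_{i+1}=z_i^2,\qquad t_i=N/z_i^{20}.
$$
Let $r\ge0$ be the first index with $t_r<1$. Since $z_R\ge2^{2^R}\ge N$,
we have $r\le R$. Theorem~\ref{thm:boost} applies to $z_i$ for each
$i<r$, and we set
$$
X=\bigcap_{i=0}^{r-1}X_{z_i},
$$
with $X=\R^N$ if $r=0$. This takes $4\delta Nr\le\eta N/2$ equations.

For $x\in X$ and $i<r$ we have
$\sigma_{t_{i+1}}(x)\le(36/\delta)^{17}\sigma_{t_i}(x)$. Chaining these
inequalities and using Lemma~\ref{lem:tail},
$$
\|x\|_2=\sigma_{t_r}(x)\le(36/\delta)^{17R}\,\sigma_{t_0}(x)
\le(36/\delta)^{17R}\,z_0^{10}\,\frac{\|x\|_1}{\sqrt N}.
$$
Since $z_0\le(8/\delta)^{2R}$, we conclude that
$$
\Delta(X)\le(36/\delta)^{37R}\le(576R/\eta)^{37R}
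=(\eta^{-1}\log\log N)^{O(\log\log N)} .
$$

For general $N$, carry out the construction in dimension $N'$, the power
of $2$ with $N\le N'<2N$, and keep the first $N$ columns of the matrix.
There are at most $\eta N'/2\le\eta N$ rows. A vector in the new kernel,
padded with zeros, lies in the old one, so the distortion does not
increase.

All the fields used have at most $N$ elements and can be constructed by
exhaustive search. Each nonzero entry of the matrix is a value
$\chi(\omega\cdot p)$, placed as Definition~\ref{def:tanner} prescribes.
The matrix is therefore computable in deterministic polynomial time.
\end{proof}

\section{Discussion}\label{sec:disc}

With $\eta=1/\log\log N$, Theorem~\ref{thm:main} gives dimension
$(1-o(1))N$ and distortion $(\log N)^{O(\log\log\log N)}$. This matches
\cite{GLR} and does not improve on it. We close by locating the losses.

\begin{enumerate}
\item {\bf The graph.} The factor $k^2$ in Lemma~\ref{lem:graph} forces
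$z$ to be at least polylogarithmic in $N$, and costs a factor
$(\log N)^{O(1)}$ in the distortion. The bound in Theorem~\ref{thm:main}
absorbs this, which is why expanders of constant degree are not needed.

\item {\bf The scales.} The $O(\log\log N)$ scales share the allowed
codimension. Each receives a fraction $\delta$ of order
$\eta/\log\log N$, and loses a factor $\delta^{-O(1)}$. This is the main
loss, and a better graph alone would not remove it.
\end{enumerate}

\end{document}
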